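\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=black,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\prop}{\s{Prop}}
\newcommand{\rrs}{\s{RRS}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\private}{\s{PrivateGoods}}
\newcommand{\public}{\s{PublicGoods}}
\newcommand{\decision}{\s{PublicDecisions}}

\title{Short Proofs for Fair and Efficient Allocations\\ of Indivisible Public Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
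We revisit the problem of choosing $k$ out of $m$ indivisible public goods for $n$ agents with additive valuations. Garg, Kulkarni and Murhekar proved that, for both maximum Nash welfare (MNW) and leximin, allocating private goods reduces to this problem, which in turn reduces to public decision making. We give a short proof that treats the two objectives at once and needs no numerical estimate. The idea is to encode a set of $k$ goods as the first $k$ entries of a permutation. The reductions work for every $k$ and preserve binary valuations. We also derive the same authors' fairness guarantees for MNW from a single inequality. For $k\ge n$ this improves their approximation to proportionality from $1/(2n-1)$ to $(k-n+1)/k$. For $k\ge 2n-2$ it gives every agent half of her round robin share, where the earlier factor was $1/n$.
\end{abstract}

\section{Introduction}
Three models are commonly used for fair choice among indivisible options. In $\private$, each good is handed to one agent. In $\public$, at most $k$ goods are selected and all agents enjoy them. In $\decision$, due to Conitzer \textit{et al.}~\cite{CFS}, one alternative is chosen for each of several independent issues. In every model one can ask for a \textit{maximum Nash welfare} (MNW) allocation or for a \textit{leximin}-optimal one.

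\paragraph{Connections between the models.} The main result of Garg, Kulkarni and Murhekar~\cite[Section 3]{GKM} orders these problems by polynomial-time reductions:
\begin{equation}\label{eq:mnw}
\boxed{\s{PrivateMNW}\le\s{PublicMNW}\le\s{DecisionMNW}}
\end{equation}
\begin{equation}\label{eq:lex}
\boxed{\s{PrivateLex}\le\s{PublicLex}\le\s{DecisionLex}}
\end{equation}
The difficulty lies in the second step, where independent issues must simulate a cardinality constraint. In \cite{GKM} each good becomes a yes/no issue. For MNW, dummy agents multiply the Nash product by $(s^k(m-s)^{m-k})^T$ when $s$ goods are selected. Logarithmic estimates then show that the peak at $s=k$ outweighs the original agents once $T=\lceil 2mn\log mV\rceil$, where $V$ is the largest value. Leximin is handled by a different construction, with small fractional values. Both arguments assume $k\ge n$.

\begin{question}\label{q:one}
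Can one construction, analyzed without estimates, enforce the cardinality constraint for both objectives?
\end{question}

We answer Question~\ref{q:one} by letting the issues be \textit{positions in a list}. There are $m$ positions, each to be filled with one of the $m$ goods, and the original agents value only the first $k$ positions. Each good has dummy agents who want it to appear somewhere. A list of length $m$ containing all $m$ goods contains each exactly once. So as soon as all dummies have positive utility, they all have utility $1$, and there is no trade-off with the original agents left to estimate. This proves \eqref{eq:mnw} and \eqref{eq:lex} for every $k$. The range $k<n$ is needed to compose the two steps, since the first step, here as in \cite{GKM}, produces instances with more agents than selected goods.

\paragraph{Fairness and efficiency considerations.} The other principal theorem on MNW in \cite[Section 4]{GKM} states that in $\public$ it is Pareto-optimal (PO), proportional up to one good (Prop1), a $1/n$-approximation to the round robin share (RRS) and, for $k\ge n$, a $1/(2n-1)$-approximation to proportionality (Prop). The three fairness claims have three separate proofs: a carefully chosen swap, an exchange of up to $\lfloor k/n\rfloor$ goods, and a partition into at most $2n-1$ bundles.

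\begin{question}
Do the three guarantees have a common proof?
\end{question}

They do. We try an agent's favorite unselected good against every selected good and add up the optimality conditions. All three guarantees can be read off the sum, two of them with better factors. Table~\ref{tab:compare} compares the results.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}\hline
 & Garg \textit{et al.}~\cite{GKM} & This paper\\\hline\hline
Constructions from $\public$ to $\decision$ & two, for $k\ge n$ & one, for all $k$\\\hline
Dummy agents in that step, for MNW & $m\lceil 2mn\log mV\rceil$ & $m(n+1)$\\\hline
Binary valuations preserved in that step & MNW & MNW and leximin\\\hline
Prop factor of MNW, $k\ge n$ & $1/(2n-1)$ & $\alpha$\\\hline
RRS factor of MNW, $k\ge n\ge2$ & $1/n$ & $\min\{\alpha,1/2\}$\\\hline
\end{tabular}
\caption{Comparison with \cite{GKM}. Here $\alpha=(k-n+1)/k\ge 1/n$.}
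\label{tab:compare}
\end{table}

\subsection{Other related work}
Our proofs are self-contained, but several ingredients come from earlier work. We know of no proofs of the two theorems other than those in \cite{GKM}.

\smallskip\noindent\textbf{Reductions.} Conitzer \textit{et al.}~\cite{CFS} represent a private good by one alternative per possible owner. Garg \textit{et al.}~\cite{GKM} turn these alternatives into public goods, and use two dummies per private good to force exactly one copy to be selected. The construction in Theorem~\ref{thm:priv} is theirs, except that we take $n+1$ dummies, which removes their case analysis and exchange argument. What we add is the permutation encoding, which makes the same device work for the harder step.

\smallskip\noindent\textbf{Voting over several issues.} Elkind \textit{et al.}~\cite{ENT} prove NP-hardness of egalitarian welfare in temporal elections, that is, in $\decision$ with binary values. They too impose constraints through agents who need positive utility, including agents that represent clauses, as in our Remark~\ref{rem:two}. Their reductions only have to preserve whether all utilities can be positive, whereas ours must preserve optimal allocations.

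\smallskip\noindent\textbf{Swap arguments.} Deducing fairness of MNW from a local change goes back to Caragiannis \textit{et al.}~\cite{CKM}. Normalizing utilities to $1$ and bounding the other agents' loss by the Weierstrass inequality is the method of \cite{CFS,GKM}. Summing over swaps is familiar from proportional approval voting~\cite{ABC} and from the work of Fain \textit{et al.}~\cite{FMS} on smoothed Nash welfare.

\section{Notation and Preliminaries}
\paragraph{Problem setting.} Write $[t]=\{1,\dots,t\}$. A $\public$ instance has agents $[n]$, goods $[m]$, an integer $0\le k\le m$, and non-negative integer values $v_{ij}$. An allocation is a set $\x\subseteq[m]$ with $|\x|\le k$, and it gives agent $i$ utility $v_i(\x)=\sum_{j\in\x}v_{ij}$. As in \cite{GKM}, every agent values some good positively. We do not assume $k\ge n$.

\paragraph{Related models.} In $\private$, an allocation assigns an owner to each good, and the utility of $i$ is the sum of $v_{ij}$ over the goods she owns. In $\decision$, an allocation picks an alternative $x_t$ for each issue $t$, and the utility of $i$ is $\sum_t v_i(t,x_t)$.

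\paragraph{Nash welfare and leximin.} MNW ranks allocations first by the number of agents with positive utility, and then by the product of the positive utilities. This is the convention of \cite{GKM}. Leximin sorts each utility vector in non-decreasing order and prefers the lexicographically larger one. Equivalently, it finds the least $u$ for which the two allocations have different numbers of agents with utility $u$, and prefers the allocation with fewer. An allocation is \textit{optimal} if no other is strictly better. These descriptions show at once that both objectives satisfy:
\begin{itemize}
\item[(F1)] An allocation with fewer zero utilities is strictly better.
\item[(F2)] If a set of agents gets the same multiset of utilities in two allocations, then ignoring these agents does not change the comparison.
\item[(F3)] Raising some utility while lowering none gives a strictly better allocation.
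\end{itemize}

\paragraph{Fairness and efficiency notions.} In $\public$, let
\[
\prop_i=\frac1n\max_{|\y|\le k}v_i(\y),\qquad \rrs_i=\max_{|\y|\le\lfloor k/n\rfloor}v_i(\y).
\]
An allocation $\x$ is $\beta$-Prop if $v_i(\x)\ge\beta\,\prop_i$ for all $i$, and $\beta$-RRS if $v_i(\x)\ge\beta\,\rrs_i$ for all $i$. It is Prop1 if for each $i$ there are $g\in\x$ and $g'\in[m]$ with $v_i((\x\setminus g)\cup g')\ge\prop_i$. This definition presupposes $k\ge1$. It is PO if no allocation raises some utility while lowering none.

\section{Relating the models}
Throughout this section, fix either objective. Consider an instance of any of the models with $n$ \textit{original} agents and some \textit{dummy} agents, where the dummies come in \textit{groups} of $n+1$ agents with identical valuations. Call an allocation \textit{valid} if every dummy has positive utility.

\begin{lemma}\label{lem:dummy}
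Suppose that a valid allocation exists, and that all valid allocations give the dummies the same multiset of utilities. Then every optimal allocation is valid, and is optimal for the original agents among the valid allocations.
\end{lemma}
\begin{proof}
A valid allocation has at most $n$ zero utilities, and an invalid one has at least $n+1$. So optimal allocations are valid, by (F1). Valid allocations are ranked by the original agents alone, by (F2).
\end{proof}

We begin with the step from $\public$ to $\decision$.

\begin{theorem}\label{thm:pub}
There are polynomial-time reductions from $\s{PublicMNW}$ to $\s{DecisionMNW}$ and from $\s{PublicLex}$ to $\s{DecisionLex}$.
\end{theorem}
\begin{proof}
Create issues $t\in[m]$, each with the goods $j\in[m]$ as its alternatives. Original agent $i$ has values
\[
v'_i(t,j)=\begin{cases}v_{ij}&\text{if } t\le k,\\ 0&\text{if } t>k.\end{cases}
\]
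For each good $j$, add a group of dummies who value alternative $j$ of every issue at $1$, and all other alternatives at $0$.

An allocation $(x_1,\dots,x_m)$ is valid exactly when every good occurs in it, that is, when it is a permutation of $[m]$. In that case every dummy gets $1$, and agent $i$ gets $v_i(\{x_1,\dots,x_k\})$. Every set of $k$ goods arises in this way. By Lemma~\ref{lem:dummy}, the first $k$ entries of any optimal allocation form a set that is optimal among all sets of $k$ goods. No smaller set is better, since by (F3) adding goods never hurts.
\end{proof}

The same lemma handles the step from $\private$ to $\public$.

\begin{theorem}\label{thm:priv}
There are polynomial-time reductions from $\s{PrivateMNW}$ to $\s{PublicMNW}$ and from $\s{PrivateLex}$ to $\s{PublicLex}$.
\end{theorem}
\begin{proof}
Create a public good $(j,\ell)$ for each private good $j\in[m]$ and agent $\ell\in[n]$, and set $k=m$. Original agent $i$ values $(j,i)$ at $v_{ij}$, and $(j,\ell)$ at $0$ for $\ell\ne i$. For each $j$, add a group of dummies who value $(j,1),\dots,(j,n)$ at $1$, and all other goods at $0$.

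A set of at most $m$ pairs is valid exactly when it contains one pair $(j,\ell)$ for each $j$, that is, when it assigns one owner to each private good. In that case every dummy gets $1$, and every original agent gets the value of her bundle. By Lemma~\ref{lem:dummy}, any optimal allocation is an optimal assignment of the private goods.
\end{proof}

Both constructions have $n+m(n+1)$ agents and at most $m\cdot\max\{m,n\}$ alternatives or goods, and they only copy the input values. They therefore run in polynomial time, and the proof of \eqref{eq:mnw} and \eqref{eq:lex} is complete.

\begin{observation}
The reductions introduce no values other than $0$ and $1$. Hence both \eqref{eq:mnw} and \eqref{eq:lex} hold for the problems restricted to binary valuations.
\end{observation}

\begin{remark}\label{rem:two}
The $\decision$ instances built in \cite{GKM} have two alternatives per issue. This is not required by \eqref{eq:mnw} or \eqref{eq:lex}, but Lemma~\ref{lem:dummy} yields it too. For $k\ge1$, create a yes/no issue for each $(t,j)\in[k]\times[m]$, on which agent $i$ values ``yes'' at $v_{ij}$ and ``no'' at $0$. For each $t$, take the clause ``some issue $(t,j)$ is yes''. For each two distinct issues with the same $t$ or the same $j$, take the clause ``one of these two is no''. Give each clause a group of dummies who value the alternatives it names at $1$, and all others at $0$. The valid allocations are then the injections $[k]\to[m]$, and agent $i$ gets her value for the image. Relabeling the goods permutes the clauses and can carry any injection to any other. So the multiset of dummy utilities is constant, and the lemma applies.
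\end{remark}

\section{Properties of MNW}
We now turn to the fairness theorem. Since $1/n\ge1/(2n-1)$, the following statement contains the one in \cite{GKM}.

\begin{theorem}\label{thm:fair}
In a $\public$ instance with $k\ge1$, every MNW allocation is PO, Prop1 and $1/n$-RRS. If $k\ge n$, it is also $\alpha$-Prop and $\min\{\alpha,1/2\}$-RRS, where $\alpha=1-\frac{n-1}{k}\ge\frac1n$.
\end{theorem}
\begin{proof}
Let $\x$ be an MNW allocation. It is PO by (F3). Fix an agent $i$. If she values no unselected good, she has her maximum utility and all claims hold for her (take $g'=g$ for Prop1). So assume that she values one. Then $|\x|=k$ by PO. If $k<n$, then $\rrs_i=0$ and $\prop_i\le\max_j v_{ij}$, so taking her favorite good as $g'$ gives Prop1.

Let $k\ge n$. Selecting one valued good per agent makes all utilities positive, so they are positive in $\x$ as well. Rescale the valuations so that $v_h(\x)=1$ for every agent $h$. This affects neither optimality nor the claims. Define
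\[
a=\max_{j\notin\x}v_{ij},\qquad
M=\max_{g\in\x,\ g'\in[m]}v_i((\x\setminus g)\cup g'),\qquad
U=\sum_{g\in\x}\max\{a,v_{ig}\}.
\]
Clearly $1\le M\le1+a$ and $ka\le U$. Also $n\,\prop_i\le U$, because every set of $k$ goods is obtained from $\x$ by replacing some of its goods with goods worth at most $a$ to $i$.

For $g\in\x$, put $p_g=\sum_{h\ne i}v_{hg}$, so that $\sum_{g\in\x}p_g=n-1$. Replacing $g$ with an unselected good worth $a$ gives $i$ utility $u_g=1+a-v_{ig}\le M$. Optimality of $\x$ and the Weierstrass inequality ($\prod(1-z_h)\ge1-\sum z_h$ for $z_h\in[0,1]$) give
\[
1\ \ge\ u_g\prod_{h\ne i}(1-v_{hg})\ \ge\ u_g(1-p_g)\ \ge\ 1+a-v_{ig}-Mp_g.
\]
Thus $\max\{a,v_{ig}\}\le v_{ig}+Mp_g$. Summing over $g\in\x$, we obtain
\begin{equation}\label{eq:key}
U\le1+(n-1)M.
\end{equation}

\noindent\textit{Prop1.} Since $M\ge1$, inequality \eqref{eq:key} gives $\prop_i\le U/n\le M$.

\smallskip\noindent\textit{Prop.} Substituting $M\le1+U/k$ into \eqref{eq:key} gives $\alpha U\le n$. Hence $\alpha\,\prop_i\le1=v_i(\x)$.

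\smallskip\noindent\textit{RRS.} We now know that $a\le U/k\le n/(k-n+1)$. A set of at most $k/n$ goods that is disjoint from $\x$ is worth at most $ka/n\le1/\alpha$ to $i$. One that meets $\x$ is worth at most $1+(k/n-1)a<2$. So $\x$ is $\min\{\alpha,1/2\}$-RRS. This factor is at least $1/n$ for $n\ge2$. For $n=1$, we have $\alpha=1$ and $\rrs_i=\prop_i\le1$.
\end{proof}

\begin{example}[Tightness of the Prop factor]
Let $k=ns+n-1$ with $s\ge1$. Take $n$ disjoint blocks of $k$ goods, and let agent $i$ value the goods of block $i$ at $1$ and all others at $0$. An MNW allocation splits $k$ as evenly as possible among the blocks, so some agent gets $s=\alpha k/n=\alpha\,\prop_i$.
\end{example}

\section{Discussion}
The reductions \eqref{eq:mnw} and \eqref{eq:lex} do not depend on the arithmetic of Nash welfare or of leximin. Our proof uses only (F1)--(F3), so it applies to every ranking of utility vectors with these properties. Likewise, for $k\ge n$, the fairness guarantees use only that $\x$ has $k$ goods, gives everyone positive utility, and cannot be improved by a single swap.

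Two questions remain. First, the leximin reduction to $\decision$ in \cite{GKM} adds only two agents, at the price of new values, while ours adds $m(n+1)$. It would be interesting to know how few suffice when binary valuations must be preserved. Second, we have not determined the exact RRS factor of MNW, in particular for $k$ close to $n$.

\end{document}
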